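\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wh}{\widehat}
\newcommand{\BP}{\overline{\mathcal{BP}}}

\title{A short proof of the convergence\\ to the bigeodesic Brownian plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

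\begin{document}

\maketitle

\begin{abstract}
Mourichoux showed that, near an interior point of its distinguished geodesic, the Brownian sphere can be coupled with an explicit non-compact space, the bigeodesic Brownian plane. We give a short proof of this theorem. The labelled trees are coupled at one fixed scale, using the Markov property and time reversal. A deterministic compactness argument then shows that the two spaces have the same small balls.
\end{abstract}

\tableofcontents

\section{Introduction}

The Brownian sphere $(\s,D)$ is the random compact metric space that describes large uniform quadrangulations \cite{LG13,Mie13}. It is built from a tree with real labels, sampled under the Brownian snake excursion measure $\N_0$. The root of the tree gives a point $\rho$ of $\s$, and the minimal label $W_*$ gives a second point $x_*$. These points are joined by a unique geodesic $\Gamma=(\Gamma_t)_{0\le t\le -W_*}$ \cite{LG10}.

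Seen from very close to $\rho$, the sphere looks like the Brownian plane of Curien and Le Gall \cite{CLG14}. At an interior point of $\Gamma$ the picture is different. Mourichoux \cite{Mou24} identified it as the \emph{bigeodesic Brownian plane} $(\BP,\overline D_\infty,\overline\rho_\infty)$, a space made from two independent infinite labelled trees, whose definition is recalled in Subsection \ref{sec:BP}. This paper gives a simpler proof of the main result of \cite{Mou24}, which reads as follows. Here $B_r(E,x)$ is the closed ball of radius $r$ about $x$, with the restricted distance, and $x$ is dropped when it is the root.

\begin{theorem}[{\cite[Theorem 1.1]{Mou24}}]\label{thm:main}
Let $b>0$, and let $\s$ be the Brownian sphere under $\N_0(\cdot\,|\,W_*<-b)$. Given $\delta>0$, there are $\varepsilon>0$ and a coupling of $\s$ with $\BP$ under which the pointed spaces $B_\varepsilon(\s,\Gamma_b)$ and $B_\varepsilon(\BP)$ are isometric with probability at least $1-\delta$. In addition, for the local Gromov--Hausdorff topology,
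\[
(\s,\lambda^{-1}D,\Gamma_b)\xrightarrow[\lambda\to0]{(d)}(\BP,\overline D_\infty,\overline\rho_\infty).
\]
\end{theorem}

The point $\Gamma_b$ comes from two leaves of the tree, the first and the last with label $-b$. So one has to find the joint law of the tree near these two leaves, and then show that the rest of the tree does not affect small balls, either in $\s$ or in $\BP$.

In \cite{Mou24}, the first task is handled by discretizing a last hitting time and then deriving a decomposition into three arms from Palm's formula. We use instead the excursions of the labels below a fixed level that reach $-b$, which we call blocks. There are finitely many blocks and they end at stopping times, so no discretization is needed. The first block is independent of what follows it, and time reversal then gives the joint law of the first and the last block.

The second task is the longest part of the proof in \cite[Sections 4 and 5.1]{Mou24}. There, pieces of the tree of scale $\varepsilon$ are shown to contain the ball of radius $\varepsilon$. This uses estimates on labels, an embedding of Brownian slices in the sphere and a comparison of lengths, and it is followed by surgery on the chains that define the distances. We replace all of this with one deterministic statement, Lemma \ref{lem:loc}. Since we fix the blocks before choosing $\varepsilon$, no estimate is required. Moreover, a chain that leaves the blocks in $\BP$ costs at least the distance, \emph{measured in the sphere}, from $\Gamma_b$ to a compact set that avoids $\Gamma_b$, unless it reaches a high label. Hence no separate localization is needed in $\BP$.

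Let us say what is taken from earlier work. The limit space, the statement of Proposition \ref{prop:spine} and the choice of the two subtrees to be coupled are due to Mourichoux. It is also observed in \cite[Section 4.3]{Mou24} that, by compactness, these subtrees cover a neighbourhood of $\Gamma_b$. Our point is that this qualitative argument is enough, once it is applied to a slightly larger compact set. The plan of coupling trees and then confining chains goes back to \cite{CLG14}. Conditioning a Poisson measure of subtrees and reversing time is the method of \cite[Theorem 6]{LG15}, and excursions below a level are familiar from the special Markov property of the snake. The outside results we use are listed in Section \ref{sec:prelim}. All of them are also used in \cite{Mou24}, and no result of that paper is assumed.

Related limits were obtained by Dieuleveut \cite{Die16} for infinite quadrangulations, and by Basu, Bhatia and Ganguly \cite{BBG24} for Liouville quantum gravity. The later papers \cite{Mou25a,Mou25b} give a second construction of $\BP$ and obtain it from quadrangulations; both build on the convergence proved in \cite{Mou24}. We do not revisit the other results of \cite{Mou24}.

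Section \ref{sec:prelim} fixes the notation and states the known results we need. Section \ref{sec:tree} finds the law of the two blocks and defines $\BP$. Section \ref{sec:loc} contains the deterministic lemma, and Section \ref{sec:proof} completes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Snake trajectories}

A \emph{snake trajectory} $\omega$ started from $x\in\R$, with duration $\sigma$, is a continuous family $(W_s)_{0\le s\le\sigma}$ of continuous paths $W_s:[0,\zeta_s]\to\R$ with $W_s(0)=x$. It is required that $\zeta_0=\zeta_\sigma=0$, and that $W_s$ and $W_t$ agree up to time $\min_{[s,t]}\zeta$ whenever $s\le t$. The \emph{label} of $s$ is $Z_s=W_s(\zeta_s)$, and $W_*=\min Z$.

Write $s\sim t$ if $\zeta_s=\zeta_t=\min_{[s\wedge t,s\vee t]}\zeta$. The quotient $\T=[0,\sigma]/\!\sim$ is a real tree, and $Z$ is a function on it. The path $W_s$ lists the labels of the ancestors of $s$. If $\zeta_\alpha=\zeta_\beta$ and $\zeta>\zeta_\alpha$ on $(\alpha,\beta)$, the subtree visited during $[\alpha,\beta]$ is described by the snake trajectory
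\[
\omega^{[\alpha,\beta]}=\big(W_{\alpha+r}(\zeta_\alpha+\cdot)\big)_{0\le r\le\beta-\alpha}.
\]
For $s\in[0,\sigma]$, set
\[
\cR_s=\sum_{(\alpha,\beta)}\delta_{(\zeta_\alpha,\,\omega^{[\alpha,\beta]})},
\]
where $(\alpha,\beta)$ runs over the components of $\{t\in[s,\sigma]:\zeta_t>\min_{[s,t]}\zeta\}$. This measure records the subtrees that branch off the ancestral line of $s$ and are visited after $s$, with the heights at which they are attached. The subtrees visited before $s$ are recorded by $\cL_s$, defined as the measure $\cR_{\sigma-s}$ of the reversed trajectory $(W_{\sigma-t})_{0\le t\le\sigma}$. We call $(W_s,\cL_s,\cR_s)$ the \emph{spine triple} at $s$.

\subsection{The Brownian snake excursion measure}

Under the $\sigma$-finite measure $\N_x$, the process $\zeta$ follows It\^o's measure of positive Brownian excursions, with $\N_x(\max\zeta>h)=1/(2h)$. Given $\zeta$, the process $Z$ is Gaussian with mean $x$ and covariance $\min_{[s\wedge t,s\vee t]}\zeta$. We refer to \cite{LG99} for its basic properties. The measure $\N_x$ is invariant under time reversal, and
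\begin{equation}\label{eq:min}
\N_x(W_*\le y)=\N_x(W_*<y)=\frac{3}{2(x-y)^2},\qquad y<x.
\end{equation}
Multiplying labels by $\lambda$, heights by $\lambda^2$ and time by $\lambda^4$ sends $\N_x$ to $\lambda^2\N_{\lambda x}$. Lebesgue-almost every time corresponds to a leaf of $\T$, so the time spent on any ancestral line is zero. The trajectory can therefore be rebuilt from any of its spine triples, by concatenating the subtrees in order.

For $x>0$ put
\[
\p_x=\N_x(\cdot\,|\,W_*<0),
\]
with expectation $\E_x$. Let $T$ and $\wh T$ be the first and the last zero of $Z$. By \eqref{eq:min}, $\p_x$ is also $\N_x$ conditioned on the existence of a zero.

For a path $w:[0,h]\to\R$, let $\Pi_w$ and $\Pi_w^+$ be the laws of the Poisson measures with respective intensities
\[
2\,\1_{[0,h]}(t)\,dt\,\N_{w(t)}(d\omega)\qquad\text{and}\qquad 2\,\1_{[0,h]}(t)\,\1_{\{W_*(\omega)>0\}}\,dt\,\N_{w(t)}(d\omega).
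\]
We use the following two results.

\begin{proposition}[{Markov property; \cite[Theorem IV.6 and Lemma V.5]{LG99}}]\label{prop:markov}
Let $S>0$ be a stopping time. Under $\N_x$, on $\{S<\sigma\}$, the conditional law of $\cR_S$ given the past up to time $S$ is $\Pi_{W_S}$.
\end{proposition}

\begin{proposition}[{\cite[Lemma 4]{LG15} and \cite[Theorem 2.5]{Wil74}}]\label{prop:bessel}
Under $\p_x$, the path $W_T$ is a Bessel process of dimension $-3$ started from $x$ and stopped on hitting $0$. Read backwards, it is a Bessel process of dimension $7$ started from $0$ and stopped at its last passage at $x$.
\end{proposition}

\subsection{The Brownian sphere}\label{sec:sphere}

View $[0,\sigma]$ as an oriented circle, so that $[s,t]$ and $[t,s]$ are the two arcs between $s$ and $t$. For $u,v\in\T$, let
\begin{equation}\label{eq:Dcirc}
D^\circ(u,v)=\min_{s,t}\Big(Z_s+Z_t-2\max\big(\inf_{[s,t]}Z,\inf_{[t,s]}Z\big)\Big),
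\end{equation}
where $s$ and $t$ range over the representatives of $u$ and $v$. This amounts to using the smallest arcs from $u$ to $v$ and from $v$ to $u$, as in \cite{Mou24}. Let $D(u,v)$ be the infimum of $\sum_i D^\circ(u_{i-1},u_i)$ over all finite sequences from $u$ to $v$. The Brownian sphere is $\s=\T/\{D=0\}$, and $\mathbf p:[0,\sigma]\to\s$ is the projection.

Let $s_*$ be the first time at which $Z=W_*$. Then $\rho=\mathbf p(0)$ and $x_*=\mathbf p(s_*)$, and $\Gamma_t$ is the image of the first time at which $Z=Z_0-t$ \cite{LG10}. Adding a constant to the labels does not change $D$. So we may study the pointed space of Theorem \ref{thm:main} under $\p_b$, where
\[
\Gamma_b=\mathbf p(T).
\]
The one further fact we need about $D$ is Le Gall's description of its zeros. It is proved for $\sigma=1$ and extends to $\N_x$ by scaling.

\begin{proposition}[{\cite[Theorem 3.4]{LG07}}]\label{prop:zeros}
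$\N_x$-almost everywhere, for all $u,v\in\T$, $D(u,v)=0$ if and only if $D^\circ(u,v)=0$.
\end{proposition}

The following notion will cover both $\s$ and $\BP$.

\begin{definition}
A \emph{coding} is a triple $(V,Z,\sim)$, where $V$ is a totally ordered set, $Z:V\to\R$ is bounded below on every interval $[s,t]$, and $\sim$ is an equivalence relation on whose classes $Z$ is constant. Put
\[
e(s,t)=Z_s+Z_t-2\inf_{[s\wedge t,\,s\vee t]}Z .
\]
A step from $s$ to $t$ \emph{costs} $0$ if $s\sim t$, and $e(s,t)$ otherwise. A \emph{chain} is a finite sequence in $V$, and its cost is the sum of the costs of its steps. Finally, $d(s,t)$ is the infimum of the costs of the chains from $s$ to $t$.
\end{definition}

Thus $d$ is the largest pseudo-distance that is bounded by $e$ and vanishes on equivalent pairs. In particular,
\begin{equation}\label{eq:bound}
|Z_s-Z_t|\le d(s,t)\le e(s,t).
\end{equation}

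To obtain a coding of the sphere, cut the circle open at $s_*$. This gives a compact interval $V$, made of $[s_*,\sigma]$ followed by $[0,s_*]$. Note that $\wh T$ lies to the left of $T$ in $V$. An arc through $s_*$ has infimum $W_*$, so it can be discarded from the maximum in \eqref{eq:Dcirc}. The expression minimized there is therefore $e(s,t)$, and $d(s,t)=D(\mathbf p(s),\mathbf p(t))$.

\subsection{Gromov--Hausdorff convergence}

A metric space is boundedly compact if its closed balls are compact. For pointed boundedly compact length spaces, local Gromov--Hausdorff convergence means that, for each $r>0$, the balls of radius $r$ about the root converge as pointed compact metric spaces. For random spaces, convergence in distribution of these balls for each $r$ implies convergence in distribution of the spaces; see \cite{CLG14}.

\section{The labelled tree seen from the geodesic}\label{sec:tree}

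Let $0<a<b$. We work under $\p_b$, and write $\tau_a(w)$ for the first time a path $w$ hits $a$.

Let $s$ be a zero of $Z$. Let $\alpha$ be the last time before $s$, and $\beta$ the first time after $s$, at which $\zeta=\tau_a(W_s)$. We call $[\alpha,\beta]$ a \emph{block} (at level $a$). Both $W_\alpha$ and $W_\beta$ are equal to $W_s$ stopped at $\tau_a(W_s)$, so $Z_\alpha=Z_\beta=a$. Distinct blocks have disjoint interiors, and $Z$ goes from $a$ to $0$ in each of them. By uniform continuity, their number $N\ge1$ is finite. The first block $I_a$ contains $T$, and the last block $\wh I_a$ contains $\wh T$. Time reversal preserves $N$ and exchanges these two blocks.

\subsection{The subtrees along the spine}

The next statement is \cite[Theorem 3.1]{Mou24}. We prove it by stopping at the ends of the blocks.

\begin{proposition}\label{prop:spine}
Under $\p_b$ and given $W_T$, the measures $\cL_T$ and $\cR_T$ are independent, with laws $\Pi^+_{W_T}$ and $\Pi_{W_T}$.
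\end{proposition}

\begin{proof}
The measure $\cL_T$ is determined by the past at time $T$. By Proposition \ref{prop:markov}, only its conditional law remains to be found. By time reversal, it is enough to show that $\cR_{\wh T}$ has law $\Pi^+_{W_{\wh T}}$ given $W_{\wh T}$.

Let $\beta_1<\dots<\beta_N$ be the right endpoints of the blocks, and set $\beta_k=\infty$ for $k>N$. These are stopping times: to find the next one, wait for a zero $s$ of $Z$, and then for $\zeta$ to come down to $\tau_a(W_s)$. Let $H$ be the set of point measures with no atom $(t,\omega)$ such that $W_*(\omega)\le0$. The path $W_{\beta_k}$ is positive, so
\[
\{N=k\}=\{\beta_k<\infty,\ \cR_{\beta_k}\in H\}.
\]
Take a measurable $F\ge0$ and put $\overline F(w)=\int F(w,m)\,\Pi^+_w(dm)$. The restrictions of a Poisson measure to disjoint sets are independent, so $\int_H F(w,m)\,\Pi_w(dm)=\overline F(w)\,\Pi_w(H)$. Applying Proposition \ref{prop:markov} twice at time $\beta_k$, we get
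\[
\E_b\big[F(W_{\beta_k},\cR_{\beta_k});N=k\big]
=\E_b\big[\overline F(W_{\beta_k})\,\Pi_{W_{\beta_k}}(H);\beta_k<\infty\big]
=\E_b\big[\overline F(W_{\beta_k});N=k\big].
\]
Summing over $k$ shows that $\cR_{\beta_N}$ has law $\Pi^+_{W_{\beta_N}}$ given $W_{\beta_N}$.

The pair $(W_{\beta_N},\cR_{\beta_N})$ is the restriction of $(W_{\wh T},\cR_{\wh T})$ to heights at most $\tau_a(W_{\wh T})$. Since $Z>0$ after $\wh T$, the path $W_{\wh T}$ vanishes only at its tip, and $\cR_{\wh T}$ has no atom there. Hence these restrictions increase to the whole pair as $a\downarrow0$, and the monotone class theorem gives the claim.
\end{proof}

\subsection{The first and the last block}

Let $A=\omega^{I_a}$, and let $\wh A$ be the time reversal of $\omega^{\wh I_a}$.

\begin{proposition}\label{prop:blocks}
Under $\p_b$, each of $A$ and $\wh A$ has law $\p_a$. Moreover, for all measurable $f,g\ge0$,
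\[
\E_b\big[f(A)\,g(\wh A);N\ge2\big]=\E_a[f]\;\E_a[g]\;\p_b(N\ge2).
\]
\end{proposition}

\begin{proof}
Cut the spine triple at $T$ at height $\tau_a(W_T)$. The upper piece is the spine triple of $A$ at its first zero. Apply Propositions \ref{prop:bessel} and \ref{prop:spine}, together with the strong Markov property of the Bessel process at $\tau_a$. They show that the upper piece is independent of the lower one, and is distributed as the spine triple at $T$ under $\p_a$. So $A$ has law $\p_a$ and is independent of the lower piece. By time reversal, $\wh A$ also has law $\p_a$.

The lower piece determines the trajectory after the first block. It therefore determines $N$, and on $\{N\ge2\}$ it determines $\wh A$. This gives
\[
\E_b\big[f(A)\,g(\wh A);N\ge2\big]=\E_a[f]\;\E_b\big[g(\wh A);N\ge2\big].
\]
By time reversal, the last factor equals $\E_b[g(A);N\ge2]$. This is $\E_a[g]\,\p_b(N\ge2)$, because $A$ is independent of $N$.
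\end{proof}

Let $G_a$ be the event $\{s_*\notin I_a\cup\wh I_a\}$. Since $T<s_*<\wh T$, on $G_a$ the two blocks are disjoint and $N\ge2$.

\begin{lemma}\label{lem:fibre}
We have $\p_b(G_a)\to1$ as $a\downarrow0$. Moreover, $\mathbf p^{-1}(\Gamma_b)=\{T,\wh T\}$ almost surely.
\end{lemma}

\begin{proof}
The intervals $I_a$ decrease as $a\downarrow0$. By Proposition \ref{prop:blocks} and scaling, the length of $I_a$ is distributed as $a^4\sigma$ under $\p_1$. Hence $I_a\downarrow\{T\}$ almost surely, and likewise $\wh I_a\downarrow\{\wh T\}$. This proves the first claim.

It has two more consequences. First, a time equivalent to $T$ belongs to every $I_a$, so $T$ is alone in its class for $\sim$. Second, $I_a$ almost surely contains negative labels, because $A$ has law $\p_a$. So $Z$ takes negative values immediately after $T$. Symmetrically, $\wh T$ is alone in its class, and $Z$ takes negative values immediately before $\wh T$.

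Suppose that $\mathbf p(t)=\mathbf p(T)$. By Proposition \ref{prop:zeros}, there is $t'\sim t$ such that $Z_{t'}=0$ and $Z\ge0$ on one of the two arcs between $T$ and $t'$. If $T<t'<\wh T$, both arcs contain negative labels. So $t'\in\{T,\wh T\}$, and then $t=t'$. Conversely, $\mathbf p(\wh T)=\mathbf p(T)$ because $Z\ge0$ on the arc $[\wh T,T]$.
\end{proof}

\subsection{The bigeodesic Brownian plane}\label{sec:BP}

We recall the construction of \cite[Section 3.4]{Mou24}. Let $(X_t)_{t\ge0}$ be a Bessel process of dimension $7$ started from $0$. Given $X$, let $\cL^\infty$ and $\cR^\infty$ be independent Poisson measures with intensities
\[
2\,\1_{\{W_*(\omega)>0\}}\,dt\,\N_{X_t}(d\omega)\qquad\text{and}\qquad 2\,dt\,\N_{X_t}(d\omega).
\]
Give the label $X_t$ to the point $t$ of the half-line $[0,\infty)$. For each atom $(t,\omega)$ of either measure, graft the labelled tree of $\omega$ at $t$. The result is a labelled tree $\T_\infty$.

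Its exploration $\cE:\R\to\T_\infty$ has $\cE_0=0$. As $s$ increases from $0$, the point $\cE_s$ runs through the trees of $\cR^\infty$ in the order of their positions on the half-line, spending time $\sigma(\omega)$ in the tree of $\omega$. The point $\cE_{-s}$ does the same with $\cL^\infty$. (The direction in which the individual trees are traversed does not affect the law, by time reversal.) Let $Z^\infty_s$ be the label of $\cE_s$.

For $a>0$, let $\ell_a$ be the last passage time of $X$ at $a$. The segment $[0,\ell_a]$ and the trees grafted on it form a labelled tree, which we root at $\ell_a$. Propositions \ref{prop:bessel} and \ref{prop:spine}, applied under $\p_a$, identify its law:
\begin{equation}\label{eq:trunc}
\begin{minipage}{0.85\textwidth}
this tree is explored during a compact interval $I^\infty_a$, and its exploration is a snake trajectory $A^\infty_a$ with law $\p_a$, whose first zero corresponds to the time $0\in I^\infty_a$.
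\end{minipage}
\end{equation}
By scaling, $I_a^\infty\uparrow\R$ as $a\to\infty$.

\begin{lemma}\label{lem:labels}
Almost surely, $Z^\infty$ is continuous, positive on $(-\infty,0)$ and unbounded below, and $Z^\infty_s\to+\infty$ as $s\to-\infty$.
\end{lemma}

\begin{proof}
The first two properties follow from \eqref{eq:trunc}. So does the third, since $\min_{I^\infty_a}Z^\infty$ is distributed as $aW_*$ under $\p_1$.

The last one is a first moment computation, as in \cite[Lemma 3.3]{CLG16} and \cite{Mou24}. Fix $x>0$ and set $\ell=\max(1,\ell_{2x})$, so that $X\ge2x$ after time $\ell$. By \eqref{eq:min}, the conditional mean, given $X$, of the number of atoms of $\cL^\infty$ with $t\ge\ell$ and $W_*(\omega)\le x$ is
\[
3\int_\ell^\infty\Big(\frac1{(X_t-x)^2}-\frac1{X_t^2}\Big)dt\le24x\int_1^\infty\frac{dt}{X_t^3}.
\]
This is almost surely finite, because $\E[X_t^{-3}]=t^{-3/2}\,\E[X_1^{-3}]$ and $\E[X_1^{-3}]<\infty$. So there are finitely many such atoms, and $Z^\infty>x$ near $-\infty$.
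\end{proof}

In particular, $\theta_x=\min\{s\in\R:Z^\infty_s=x\}$ is well defined for every $x\in\R$. Define $D^\circ_\infty$ on $\T_\infty$ by formula \eqref{eq:Dcirc}, where now $[s,t]=[s,\infty)\cup(-\infty,t]$ if $s>t$. Let $\wh\T_\infty$ be an independent copy of $\T_\infty$, and mark the objects attached to it with a hat. Let $\overline D{}^\circ_\infty$ be the symmetric function that equals $D^\circ_\infty$ on $\T_\infty$, equals $\wh D^\circ_\infty$ on $\wh\T_\infty$, and satisfies
\[
\overline D{}^\circ_\infty(u,v)=\inf_{x\in\R}\Big(D^\circ_\infty(u,\cE_{\theta_x})+\wh D^\circ_\infty(\wh\cE_{\wh\theta_x},v)\Big),\qquad u\in\T_\infty,\ v\in\wh\T_\infty .
\]

\begin{definition}[\cite{Mou24}]
Let $\overline D_\infty(u,v)$ be the infimum of $\sum_i\overline D{}^\circ_\infty(u_{i-1},u_i)$ over all finite sequences from $u$ to $v$ in $\T_\infty\sqcup\wh\T_\infty$. The \emph{bigeodesic Brownian plane} $\BP$ is the metric quotient of $(\T_\infty\sqcup\wh\T_\infty,\overline D_\infty)$, rooted at the class $\overline\rho_\infty$ of $\cE_0$.
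\end{definition}

By the scaling properties of $X$ and $\N_x$, the law of the two trees is unchanged when labels, heights and time are multiplied by $\lambda$, $\lambda^2$ and $\lambda^4$. This operation multiplies $\overline D_\infty$ by $\lambda$, so $\BP$ is scale invariant in law.

We now describe $\BP$ by a coding. Let $V'$ consist of a copy $\wh\R$ of the real line, \emph{with its order reversed}, followed by $\R$. The two ends $-\infty$ thus face each other in the middle of $V'$. Map $V'$ onto $\T_\infty\sqcup\wh\T_\infty$ by $\wh\cE$ on $\wh\R$ and by $\cE$ on $\R$. Let $Z'_s$ be the label of the image of $s$, and write $s\sim't$ if $s$ and $t$ have the same image. By Lemma \ref{lem:labels}, $Z'$ attains its infimum on every interval $[s,t]$ of $V'$. So $(V',Z',\sim')$ is a coding, and we denote its associated functions by $e'$ and $d'$.

\begin{lemma}\label{lem:coding}
The pull-back of $\overline D_\infty$ to $V'$ is $d'$, and $\BP$ is a length space.
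\end{lemma}

\begin{proof}
In the definition of $D^\circ_\infty$, the unbounded arcs have infimum $-\infty$ and can be discarded. The pull-back of $\overline D_\infty$ is therefore the largest pseudo-distance on $V'$ that
\begin{enumerate}[label=(\roman*),nosep]
\item vanishes on equivalent pairs,
\item is bounded by $e'$ on each of the two lines,
\item vanishes on every pair $(\wh\theta_x,\theta_x)$.
\end{enumerate}
We check that (ii) and (iii) together are equivalent to being bounded by $e'$ everywhere. One implication holds because $e'(\wh\theta_x,\theta_x)=0$. For the other, take $s\in\wh\R$ and $t\in\R$, and let $x=\min_{[s,t]}Z'$. Then
\[
e'(s,\wh\theta_x)+e'(\theta_x,t)=(Z'_s-x)+(Z'_t-x)=e'(s,t),
\]
and the triangle inequality applies. This proves the first claim.

Now let $s\le t$ in $V'$ and $m=\min_{[s,t]}Z'$. Follow the first point of $[s,t]$ with label $x$, as $x$ decreases from $Z'_s$ to $m$. Then follow the last point of $[s,t]$ with label $x$, as $x$ increases from $m$ to $Z'_t$. By \eqref{eq:bound}, this projects to a path of length $e'(s,t)$ in $\BP$. So every chain gives a path whose length is its cost, and $\BP$ is a length space.
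\end{proof}

\section{The localization lemma}\label{sec:loc}

This section is deterministic. We compare two codings that share two intervals. The only assumption on distances, (c) below, concerns the first coding.

\begin{lemma}\label{lem:loc}
Let $(V,Z,\sim)$ and $(V',Z',\sim')$ be codings, where $V$ is a compact interval and $Z$ is continuous. Suppose that they split, from left to right, as
\[
V=V_-\sqcup\wh I\sqcup M\sqcup I\sqcup V_+,\qquad V'=V'_-\sqcup\wh I\sqcup M'\sqcup I\sqcup V'_+,
\]
with the same compact intervals $\wh I$ and $I$. Put $J=\wh I\cup I$, and let $\wh T\in\wh I$, $T\in I$ and $\eta>0$. Assume the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z=Z'$ on $J$. Every interior point of $\wh I$ or $I$ has the same class for $\sim$ and for $\sim'$, and this class is contained in $J$.
\item The labels on $M$, on $M'$ and at the endpoints of $\wh I$ and $I$ are at least $\eta$.
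\item $Z_T=Z_{\wh T}=0$, and $d(T,s)>0$ for every $s\in V\setminus\{\wh T,T\}$.
\item There is a negative label in $\wh I$ to the left of $\wh T$, and one in $I$ to the right of $T$.
\end{enumerate}
Then there is $r>0$ such that, for every $\varepsilon<r/3$,
\[
\{s\in V:d(T,s)\le\varepsilon\}=\{s\in V':d'(T,s)\le\varepsilon\}\subset J,
\]
and $d=d'$ on this set.
\end{lemma}

\begin{proof}
Let $U=\{s\in J:Z_s<\eta\}$. By (b) and (c), $U$ is open in $V$ and contains $\wh T$ and $T$. By (a) and (b), it is a union of classes for both relations, and the two relations agree on it. By (b), the infimum of the labels between two points of $U$ is not affected by $M$ or $M'$. Hence \emph{a chain in $U$ has the same cost in the two codings}.

Let $K$ be the set of $w\in J$ such that
\[
Z_w=\min\{Z_t:t\in J,\ t\ge w\}\qquad\text{or}\qquad Z_w=\min\{Z_t:t\in J,\ t\le w\}.
\]
This set is closed, and by (d) it contains neither $\wh T$ nor $T$. So $K\cup(V\setminus U)$ is a compact set that avoids these two points. The function $d(T,\cdot)$ is continuous by \eqref{eq:bound}, and (c) gives
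\begin{equation}\label{eq:r}
r:=\eta\wedge\min\big\{d(T,s):s\in K\cup(V\setminus U)\big\}>0 .
\end{equation}

We claim that \emph{in either coding, a chain that starts from $T$ and costs less than $r$ stays in $U$}. In $V$ this follows from \eqref{eq:r}. Suppose that such a chain in $V'$ leaves $U$. Let $v$ be its first point outside $U$, and $u$ the preceding point. The part of the chain up to $u$ has the same cost in $V$, and $u\not\sim'v$. Therefore
\begin{equation}\label{eq:exit}
d(T,u)+e'(u,v)<r .
\end{equation}
By \eqref{eq:bound} we have $Z'_v<r\le\eta$, so $v$ lies neither in $M'$ nor in $J\setminus U$. Assume that $v\in V'_+$; the case $v\in V'_-$ is symmetric.

Choose $w$ minimizing $Z$ over $\{t\in J:t\ge u\}$. Then $w\in K$. Since $Z_w\le Z_u<\eta$, the minimum of $Z$ over the interval $[u,w]$ of $V$ is $Z_w$, even if this interval contains $M$. On the other hand, $w$ lies between $u$ and $v$ in $V'$. These two facts give
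\[
d(u,w)\le Z_u-Z_w\le e'(u,v).
\]
With \eqref{eq:exit} we get $d(T,w)<r$, which contradicts \eqref{eq:r}. The claim is proved.

The two codings thus have the same chains from $T$ of cost less than $r$, with the same cost for each step. So for $\varepsilon<r/3$ the two sets in the statement are equal, and they are contained in $U$. Let $s$ and $t$ belong to them. In either coding, the distance from $T$ to $s$ plus the distance from $s$ to $t$ is at most $3\varepsilon<r$. Hence every nearly optimal chain from $s$ to $t$ is the final part of a chain from $T$ of cost less than $r$. It is then a chain of the other coding, with the same cost, and so $d(s,t)=d'(s,t)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The coupling}

Fix $b,\delta>0$. By Lemma \ref{lem:fibre}, we can fix $a\in(0,b)$ with $\p_b(G_a)>1-\delta$.

Sample a snake trajectory under $\p_b$. Consider the pair that equals $(A,\wh A)$ if $N\ge2$, and is an independent sample of $\p_a\otimes\p_a$ otherwise. By Proposition \ref{prop:blocks}, this pair has law $\p_a\otimes\p_a$. By \eqref{eq:trunc}, so does $(A^\infty_a,\wh A^\infty_a)$. Sample $(\T_\infty,\wh\T_\infty)$ from its conditional law given that $(A^\infty_a,\wh A^\infty_a)$ equals this pair. We obtain a coupling $\p$ of $\s$ and $\BP$ in which
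\[
(A,\wh A)=(A^\infty_a,\wh A^\infty_a)\quad\text{on }G_a .
\]

On $G_a$, we apply Lemma \ref{lem:loc} to the coding $V$ of Subsection \ref{sec:sphere} and the coding $V'$ of Subsection \ref{sec:BP}. The blocks $\wh I=\wh I_a$ and $I=I_a$ avoid $s_*$, so they are intervals of $V$, and $\wh I$ lies to the left of $I$. Identify $I$ with $I^\infty_a\subset\R$ by $s\mapsto s-T$, and $\wh I$ with $\wh I^\infty_a\subset\wh\R$ by $s\mapsto\wh T-s$. Both maps preserve the order, since the order of $\wh\R$ is reversed. The point $T$ represents $\Gamma_b$ in $V$ and $\overline\rho_\infty$ in $V'$. The four assumptions hold almost surely on $G_a$:
\begin{enumerate}[label=(\alph*)]
\item In both codings, the labels on $J$ are those of $A$ and $\wh A$. An interior time of $I$ corresponds to a point of the tree of $A$ other than its root. Such a point is visited only during $I$, both in $\T$ and in $\T_\infty$, so its class is read from $A$. The same holds for $\wh I$.
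\item The four endpoints have label $a$. The closure of $M$ lies in $(\wh T,\sigma]\cup[0,T)$, where $Z>0$. The set $M'$ consists of the half-lines $(-\infty,\min I^\infty_a)$ and $(-\infty,\min\wh I^\infty_a)$, on which the labels have a positive infimum by Lemma \ref{lem:labels}. So a suitable random $\eta>0$ exists.
\item This is Lemma \ref{lem:fibre}.
\item The trajectories $A$ and $\wh A$ have law $\p_a$. So they take negative values, necessarily after their first zero.
\end{enumerate}
The random variable $r$ given by \eqref{eq:r} is thus almost surely positive on $G_a$. Choose a deterministic $\varepsilon>0$ so small that the event $G=G_a\cap\{r>3\varepsilon\}$ still has probability greater than $1-\delta$. On $G$, Lemmas \ref{lem:loc} and \ref{lem:coding} show that the identity map of $J$ induces an isometry from $B_\varepsilon(\s,\Gamma_b)$ onto $B_\varepsilon(\BP)$, which sends $\Gamma_b$ to $\overline\rho_\infty$. This is the first assertion of the theorem.

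\subsection{The convergence}

We know from Lemma \ref{lem:coding} that $\BP$ is a length space. Let us check that it is boundedly compact. On $G$, the closed set $\{s\in V':d'(0,s)\le\varepsilon\}$ is contained in $J$, so it is compact. By scaling, the probability that this set is compact does not depend on $\varepsilon$. Since $\delta$ was arbitrary, this probability is $1$. The projection from $V'$ to $\BP$ is continuous by \eqref{eq:bound}, so almost surely all closed balls of $\BP$ are compact.

Finally, fix $R>0$ and let $\lambda\le\varepsilon/R$. On $G$, the balls of radius $R$ in $(\s,\lambda^{-1}D,\Gamma_b)$ and in $(\BP,\lambda^{-1}\overline D_\infty,\overline\rho_\infty)$ are isometric as pointed spaces. The second ball has the law of $B_R(\BP)$, by scale invariance. So, for all small $\lambda$, the law of the first ball is within $\delta$ of the law of $B_R(\BP)$ in total variation. As $R$ and $\delta$ are arbitrary, the convergence follows. \qed

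\begin{remark}
The isometry built on $G$ also respects volumes and the distinguished geodesics. Both volume measures are images of Lebesgue measure, and the two balls have the same preimage in $J$. Next, a point where $Z$ is minimal on $I$ belongs to $K$, so $r\le\eta\wedge(-\min_I Z)$. Hence, for $|x|\le\varepsilon$, the first passages of $Z$ and of $Z^\infty$ at $x$ occur at the same point of $I$. The isometry therefore sends $\Gamma_{b-x}$ to the class of $\cE_{\theta_x}$.
\end{remark}

\end{document}
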